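# Provably scalable probes of measurement-induced phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reference-qubit order parameter of a monitored random circuit can be decoded locally, with an error exponentially small in the radius of the decoding window. The proof treats Haar-random gates and Born-rule outcomes without a replica limit. It covers qubit chains at small constant measurement rates. It also covers every rate $p\neq1/2$ once the local dimension exceeds a constant depending on $p$. In these regimes the order parameter can be measured to accuracy $\epsilon$ with $O(\epsilon^{-2}\log^2\epsilon^{-1})$ runs and $\mathrm{poly}(1/\epsilon)$ classical time, independent of system size. The entire mid-circuit record can also be sampled classically in polynomial time, even in the ordered phase. The critical point itself is not covered.

*Introduction.*—A many-body system that is monitored while it evolves can either keep quantum information or reveal it to the observer. In random circuits these behaviors are separated by a transition at a critical measurement rate [1–3]. The transition is a property of states conditioned on the measurement record, and a given record is exponentially unlikely to recur. Observing the two phases therefore requires inferring the conditional state from a single record.

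Gullans and Huse proposed the entropy of one reference qubit as a local order parameter [4]. They argued that, away from criticality, the reference can be decoded from a bounded part of the record. Their evidence for this "decoding light cone" came from stabilizer simulations. The probe has since been realized in stabilizer circuits [5], and local neural-network decoders have been tested numerically [6]. Cross-entropy and quantum-classical estimators avoid postselection for generic gates [7–9], but they rely on simulations whose known cost is exponential in the ordered, volume-law phase. Efficient methods exist in special geometries, such as trees [10] and the edge of the causal cone [11]. A scalable method for generic circuits that works in both phases and near criticality was posed as an open problem in Ref. [12]. To our knowledge, no local decoder has been proved accurate in the ordered phase of a generic circuit.

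In this Letter, we prove the decoding light cone for Haar-random circuits and for any other unitary 2-design. The decoder knows only the gates and outcomes near the reference. We deduce an efficient measurement of the order parameter, exponential decay of its two-point function, and a polynomial-time sampler for the record.

The main difficulty is that the decoder must be accurate after conditioning on an extensive record. Showing that the record reveals little about the reference does not suffice. We split each gate into its mean and a fluctuation and bound the resulting domain walls by second moments, as McGinley, Ho and Malz did for entanglement in shallow circuits [13]. We then cancel all short-range contributions by exchanging two copies of the expansion, in the spirit of disagreement percolation [14]. A fractional moment, familiar from localization theory [15], removes the random Born denominators.

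*Order parameter measurement.*—Consider a ring of $L$ qudits of dimension $q$, with $L$ even and initial state $|0\cdots0\rangle$. We apply $T$ brickwork layers of gates drawn independently from a unitary 2-design. Each wire leaving a gate is measured in the computational basis, independently, with a probability called its rate. Rates may vary from wire to wire. The symbol $\mathbb E$ averages over gates, measurement positions and Born outcomes. Entropies are in bits.

We cut one wire after layer $t_0$ and attach a probe $R$ in one of two ways.

* **Reference probe.** The qudit is measured (if $t_0>0$). Its levels $0,1$ are then prepared in a Bell pair with a qubit $R$.
* **Extraction probe.** The qudit is removed and becomes $R$. It is replaced by $|0\rangle$.

Let $\rho$ be the final state of $R$, conditioned on the whole circuit and record. For the reference probe, $S_Q=\mathbb E\,S(\rho)$ is the order parameter of Ref. [4]. The extraction probe will be used for sampling.

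The window $B_r$ consists of the gates within $r$ sites and $r$ layers of the cut. The *window data* are these gates, together with the positions and outcomes of measurements on wires touching them. Our decoder is
$$\sigma_r=\mathbb E[\rho\mid\text{window data}].\tag{1}$$
As shown below, $\sigma_r$ is obtained by simulating $B_r$ alone. Unmeasured wires entering from other gates are taken to be maximally mixed, and unmeasured wires leaving are traced out. This takes $q^{O(r)}$ arithmetic operations.

**Theorem 1.** There are a universal $p_0>0$ and, for each $p<1/2$, a finite $q_0(p)$ with the following property. Assume one of these conditions:

(a) $q\ge2$, and all rates are at most $p_0$;

(b) all rates are at most $p<1/2$, and $q\ge q_0(p)$;

(c) $q\ge 2$, and all wires joining two gates have rate at least $p>1/2$.

Put $\tau=T-t_0+1$. For either probe and every fixed operator $0\le M\le\mathbb 1$ on $R$,
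$$\mathbb E\,\big|\mathrm{Tr}\,M(\rho-\sigma_r)\big|\le\varepsilon_r:=C\big(e^{-r/\xi}+\tau e^{-L/\xi}\big).\tag{2}$$
The constants $C,\xi$ are universal in (a) and depend only on $p$ in (b) and (c).

Case (c) is the familiar percolation argument [2,16]. The new content is in (a) and (b). The rate $1/2$ is the predicted transition point at $q=\infty$ [17], so (b) and (c) leave out an interval around it that shrinks to zero as $q$ grows. The bound is uniform in $t_0$ and remains small for exponentially long times. Below, $C$ and $\xi$ may change from line to line.

For the reference probe, applying Eq. (2) to three Pauli projectors bounds $\mathbb E\|\rho-\sigma_r\|_1$. Two qubit states satisfy $|S(\rho)-S(\sigma)|\le(2\|\rho-\sigma\|_1)^{1/2}$, because their eigenvalues differ by at most half this norm and the binary entropy is at most $2\sqrt x$. Together with concavity of $S$, this gives
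$$0\le\mathbb E\,S(\sigma_r)-S_Q\le\varepsilon_r.\tag{3}$$

Equation (3) also bounds the quantity plotted in Ref. [4], the mean entropy drop caused by one later measurement. For a measurement just outside $B_r$, stop the record immediately before it or immediately after it. Both circuits have the same decoder, so the drop is at most $C(e^{-r/\xi}+re^{-L/\xi})$.

To measure $S_Q$, take $r=O(\xi\log\epsilon^{-1})$ and assume $\tau e^{-L/\xi}\le\epsilon$. Each run draws a fresh circuit and ends by measuring $R$ along a random Pauli axis, with resulting eigenstate $|\phi\rangle$. Following Ref. [8], we record
$$-\mathrm{Tr}\big[(3|\phi\rangle\langle\phi|-\mathbb 1)\log\tilde\sigma\big],\qquad\tilde\sigma=(1-\epsilon)\sigma_r+\epsilon\mathbb 1/2 .$$
By Eq. (1), the mean of this number is $-\mathbb E\,\mathrm{Tr}\,\sigma_r\log\tilde\sigma$. It exceeds $\mathbb E S(\sigma_r)$ by between $0$ and $-\log(1-\epsilon)$. Each sample is $O(\log\epsilon^{-1})$, so $O(\epsilon^{-2}\log^2\epsilon^{-1})$ runs determine $S_Q$ to within $O(\epsilon)$ with high probability. Decoding takes $\mathrm{poly}(1/\epsilon)$ time at fixed $q$ and $p$, and no postselection or feedback is needed.

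Such estimators normally give only an upper bound on the entropy [8,9]. Equation (3) supplies the matching lower bound, provided the device implements the model.

*Decoding light cone.*—We now prove Theorem 1. Three lemmas are stated here and proved in the Supplemental Material. We may assume that $r$ and $L$ exceed any fixed constant, since otherwise Eq. (2) holds by enlarging $C$.

Let $\lambda$ denote all measurement positions and outcomes. Let $Q$ be the law in which gates and positions are drawn as above but outcomes are uniform. To each gate $U$ we attach the positive operator
$$J=q^2|U\rangle\!\rangle\langle\!\langle U|,\qquad |U\rangle\!\rangle=\sum_i|i\rangle\otimes U|i\rangle,$$
which acts on its four legs and has mean $\mathbb 1$. We continue the lattice beyond layer $T$ with $J=\mathbb 1$ and no measurements.

To each wire we attach a normalized state of the two legs it joins. This state is maximally entangled for an unmeasured wire and equals $|mm\rangle$ for outcome $m$. Initial legs carry $|0\rangle$. The leg representing $R$ carries $\mathbb 1_R/d_R$, where $d_R=\dim R$, and the other end of the cut wire carries the appropriate basis state. With $\Omega$ the product of these states,
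$$Z=\mathrm{Tr}\Big[\Omega\bigotimes J\Big]$$
is the density of the Born law with respect to $Q$. Replacing $\mathbb 1_R$ by $M$ defines $Z^M$, and $\mathrm{Tr}M\rho=Z^M/Z$.

Averaging a gate replaces its $J$ by $\mathbb 1$. Hence $\mathbb E_Q[Z\mid\lambda]=1$, so $\lambda$ has the same distribution under both laws. Let a subscript $B$ denote the $Q$-average over all gates outside $B$ at fixed $\lambda$. Then $\mathrm{Tr}M\sigma_r=Z^M_{B_r}/Z_{B_r}$, which is the window simulation described above.

In case (c), the network factorizes over clusters of gates joined by unmeasured wires. Thus $\rho=\sigma_r$ whenever the cluster of the probe lies in $B_r$. Bond percolation on the square lattice with density below $1/2$ has exponentially decaying cluster radii [18]. The exceptional probability is therefore at most $Ce^{-\min(r,L)/\xi}$, which proves (c).

For the other cases we group gates into *cells*, which again form a brickwork lattice. In (b) a cell is one gate. In (a) it is a block of side between $K$ and $2K$, defined in the Supplemental Material. Contracting the wires inside a cell $v$ gives a positive operator $J_v$ with mean $\mathbb 1$. We write
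$$J_v=\mathbb 1+X_v .$$
Let $o$ be the cell containing the leg of $R$.

A *labeling* replaces $J_v$ by $\mathbb 1$ or by $X_v$ on a finite set $V$ of cells other than $o$. Denote the resulting network, with or without $M$, by $N$. A *wall* is an edge of the cell lattice that joins a cell labeled $X$ to a cell labeled $\mathbb 1$.

**Lemma 1.** There is a universal $A\ge1$ with these properties.

(a) For every $\eta\in(0,1)$, one can choose $K$ and $p_0$ so that every labeling with $k$ walls satisfies $\mathbb E_Q|N|\le C_\eta A^{|V|}\eta^k$.

(b) For single-gate cells, $\mathbb E_Q[|N|\mid\lambda]\le A^{|V|}(q-1)^{-k/8}$, where $k$ counts unmeasured walls. Here $V$ may also contain $o$.

Let $B$ be the set of cells contained in $B_r$. Call a set of edges connected if it is connected under the relation of bordering a common plaquette. For a small constant $c>0$, depending only on $K$, let $\mathcal G$ consist of the connected edge sets $\gamma$ of either of two kinds:

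1. $|\gamma|\ge cr$, and $\gamma$ comes within distance $|\gamma|/c$ of $o$;
2. $|\gamma|\ge cL$, and $\gamma$ meets a row of cells between that of $o$ and the last row with $J_v\ne\mathbb 1$, inclusive.

A connected superset of a member of $\mathcal G$ is again in $\mathcal G$.

**Lemma 2.** Let $W\ni o$ be a set of cells in the rows up to the last one with $J_v\neq\mathbb 1$. If the component of $o$ in $W$ is not contained in $B$, then the edge boundary $\partial W$ contains a member of $\mathcal G$.

**Lemma 3.** In case (b) there is an $\alpha=\alpha(p)>0$ such that, except with probability $\varepsilon_r$, every $\gamma\in\mathcal G$ has at least $\alpha|\gamma|$ unmeasured edges.

It suffices to bound the mean of
$$\Delta=\Big|\frac{Z^M}{Z}-\frac{Z^M_B}{Z_B}\Big|=\frac{|D|}{ZZ_B},\qquad D=Z^MZ_B-ZZ_B^M .$$
Indeed, $Z_B^M/Z_B$ is a function of the window data. Conditional Jensen and the triangle inequality then bound the left side of Eq. (2) by $2\mathbb E\Delta$.

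The first step is an exact cancellation. Let $Z[S]$ be the network with $X$ on $S$ and $\mathbb 1$ on all other cells except $o$. Then $Z=\sum_SZ[S]$ and $Z_B=\sum_{S\subset B}Z[S]$, so
$$D=\sum_{S}\sum_{S'\subset B}\big(Z^M[S]\,Z[S']-Z[S]\,Z^M[S']\big).\tag{4}$$
A cell carrying $\mathbb 1$ traces out its legs, and $\Omega$ is a product over wires. Hence $Z[S]$ factorizes over the components of $S\cup\{o\}$.

Put $W=S\cup S'\cup\{o\}$, and let $W_o$ be the component of $o$ in $W$. If $W_o\subset B$, exchange $S\cap W_o$ with $S'\cap W_o$. This preserves $W$ and the constraint $S'\subset B$, and it reverses the sign of the summand. All such terms therefore cancel at fixed $W$. By Lemma 2, we may multiply each summand in Eq. (4) by $f(\partial W)$, where $f$ is the indicator that an edge set contains a member of $\mathcal G$.

The second step resums all cells away from the walls. Möbius inversion gives
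$$f(\partial W)=\sum_{\Gamma\subset\partial W}c_\Gamma,\qquad c_\Gamma=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}f(\Gamma'),\qquad|c_\Gamma|\le2^{|\Gamma|}.$$
If some edge of $\Gamma$ lies in no member of $\mathcal G$ contained in $\Gamma$, the terms of $c_\Gamma$ cancel in pairs. Thus only nonempty $\Gamma$ whose components all belong to $\mathcal G$ contribute.

The condition $\Gamma\subset\partial W$ involves only the set $V$ of endpoints of $\Gamma$ other than $o$, and $|V|\le2|\Gamma|$. We fix the two labelings of $V$ given by $S$ and $S'$, in at most $16^{|\Gamma|}$ ways. Summing over all other cells restores their operators $J_v$:
$$D=\sum_\Gamma c_\Gamma\sum_{\text{labelings}}\big(N^MN'_B-N\,N'^M_B\big).\tag{5}$$
Every edge of $\Gamma$ that does not touch $o$ is a wall of at least one of the two labelings.

The third step removes the denominators. Since $\Delta\le1$,
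$$\mathbb E\Delta\le\mathbb E\sqrt\Delta=\mathbb E_Q\sqrt{|D|\,Z/Z_B}.$$
The square root is subadditive, so we can treat the terms of Eq. (5) separately. For each term, Cauchy–Schwarz gives
$$\mathbb E_Q\sqrt{|N|\,|N'_B|\,\frac Z{Z_B}}\le\Big(\mathbb E_Q|N|\;\,\mathbb E_Q\Big[|N'_B|\frac{Z}{Z_B}\Big]\Big)^{1/2}\le\big(\mathbb E_Q|N|\;\mathbb E_Q|N'|\big)^{1/2}.\tag{6}$$
In the last step we averaged over the gates outside $B$. This turns $Z$ into $Z_B$ and cancels the denominator exactly. We then used Jensen's inequality. Ratios are set to zero where $Z_B=0$. Equation (6) also holds at fixed $\lambda$.

In case (a), the two labelings together have at least $|\Gamma|-4\ge|\Gamma|/2$ walls. In case (b), we discard the exceptional $\lambda$ of Lemma 3, which cost at most $\varepsilon_r$. For the remaining $\lambda$ there are at least $\alpha|\Gamma|/2$ unmeasured walls. Lemma 1 then bounds the contribution to $\mathbb E\Delta$ by
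$$C\sum_\Gamma x^{|\Gamma|}\le C\Big[\exp\Big(\sum_{\gamma\in\mathcal G}x^{|\gamma|}\Big)-1\Big],\tag{7}$$
where $x=23A^2\eta^{1/4}$ in (a) and $x=23A^2(q-1)^{-\alpha/32}$ in (b).

At most $a^n$ connected sets of $n$ edges contain a given edge, with $a$ universal. Choose $\eta$, or $q_0$, so that $ax\le1/2$. Then
$$\sum_{\gamma\in\mathcal G}x^{|\gamma|}\le C\sum_{n\ge cr}n^22^{-n}+CL\tau\sum_{n\ge cL}2^{-n}\le\varepsilon_r .$$
If $\varepsilon_r\le1$, Eq. (7) is at most a constant times $\varepsilon_r$. Otherwise the claim is trivial. This proves Theorem 1. ∎

The product form of the initial state was used only to factor out a component inside the window. If the window does not reach the first layer, Theorem 1 therefore holds for any fixed initial state, however entangled.

*Order parameter correlations.*—Insert two reference qubits at time $t_0$, a distance $r$ apart. In all three regimes their mutual information obeys
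$$\mathbb E\,I(R_1:R_2)\le\varepsilon_r.\tag{8}$$
In (c), the references are uncorrelated unless they belong to the same cluster. In (a) and (b), leave both probe cells unexpanded and take $D=Z^{M_1M_2}Z-Z^{M_1}Z^{M_2}$. The exchange cancels every term in which the two cells lie in different components of $W$. The connected correlator $|D|/Z^2$ is at most one, so its mean is at most $\mathbb E_Q\sqrt{|D|}$. Equations (5)–(7) now apply without denominators, with eight edges excluded in place of four. Summing over Pauli projectors bounds $\mathbb E\|\rho_{12}-\rho_1\otimes\rho_2\|_1$, and continuity of the entropy gives Eq. (8).

We next check that (a) and (b) do describe the ordered phase, when $\tau e^{-L/\xi}$ is small. If the window contains no measurement apart from the cut, then $\sigma_r=\mathbb 1/2$. At a uniform rate $p\le p_0$, Eq. (3) with $r=\xi\ln(1/p)$ gives
$$S_Q\ge1-O(p\log^2p^{-1})-C\tau e^{-L/\xi}.$$

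In (b), the forward cone of $o$ is a quadrant of the square lattice. Unmeasured wires connect $o$ to the outside of the window with probability at least some $\theta(p)>0$, independent of $r$ [18]. On this event, expand every window gate, including $o$, in $Z^M_{B_r}-\frac12(\mathrm{Tr}M)Z_{B_r}$. Terms with $\mathbb 1$ at $o$ cancel, and every other term has an unmeasured wall. By Lemma 1(b), $\sigma_r\to\mathbb 1/2$ in mean on this event as $q\to\infty$ at fixed $r$. The constants in Eq. (3) do not depend on $q$. Taking first $r$ and then $q$ large gives $S_Q\ge\theta(p)/2$.

The light cone also determines the statistics of the record itself.

**Theorem 2.** Assume (a), (b) or (c), with $q$ and $p$ fixed. Given the gates and measurement positions, a classical algorithm samples a record from a distribution $\tilde P$ in $\mathrm{poly}(LT/\delta)$ arithmetic operations. The total variation distance from the Born distribution $P$, averaged over circuits, is at most $\delta$. The algorithm also evaluates $\tilde P(\vec m)$. With probability at least $1-2\sqrt\delta$ over circuits and Born records, $|\tilde P(\vec m)/P(\vec m)-1|\le\sqrt\delta$.

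*Proof.* Order the wires by layer, and from left to right within a layer. For a wire $y$, end the circuit at its layer, set all later rates to zero, and place an extraction probe at $y$. The hypotheses still hold, now with $\tau=1$. The conditional probability of outcome $m$ at $y$ is $\langle m|\rho|m\rangle$. The algorithm uses $\langle m|\sigma_r|m\rangle$ instead, or the uniform distribution if the window data have probability zero.

The distance between two sequential distributions is at most the sum of the distances between their conditionals, averaged under either one. By Eq. (2), the mean distance is at most $CqLT(e^{-r/\xi}+e^{-L/\xi})$. Choose $r=O(\xi\log(LT/\delta))$. If $L\le r$, simulate the ring exactly instead. In both cases the cost is $LTq^{O(r)}$. The last claim follows from $\mathbb E|\tilde P/P-1|\le2\delta$ and Markov's inequality. ∎

Sampling from local conditionals is a known technique [19]. For noisy circuits, the required decay of conditional correlations has been assumed [20] or derived from the noise [21]. Here the dynamics is noiseless and every trajectory is pure. In (a) and (b), Theorem 2 concerns only the mid-circuit record and does not include a final readout of all qudits.

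*Conclusions.*—We have shown that the reference-qubit order parameter of a generic monitored circuit is efficiently decodable on both sides of the transition, in the regimes of Theorem 1. A weakly monitored circuit can protect quantum information for exponentially long times while its record remains easy to predict and to sample.

Several limits remain. Our constant $p_0$ is extremely small, far below the numerically observed qubit transition near $p=0.16$–$0.17$ [4,6]. For qubits, rates between $p_0$ and $1/2$ are not covered. We obtain no critical exponents, and we treat ideal gates in one dimension. The cancellation in Eq. (4) and the bound in Eq. (6) use no assumption on the measurement rate. Sharper wall estimates are therefore a natural route toward the rest of the ordered phase.

## Supplemental Material

*Second moments.*—Let $\mathcal A\supset V$ be a set of cells. For $v\in\mathcal A$, let $Y_v\in\{\mathbb 1,X_v,J_v\}$ be the operator appearing in $N$. Fix $\lambda$ and the gates outside $\mathcal A$. All operators outside $\mathcal A$ are positive, so
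$$N=z\,\mathrm{Tr}\Big[\omega\bigotimes_{v\in\mathcal A}Y_v\Big],$$
where $\omega$ is a normalized state, $z\ge0$ and $\mathbb E_Q[z\mid\lambda]\le1$. The states of wires joining two cells of $\mathcal A$ are tensor factors of $\omega$. Averaging over the gates in $\mathcal A$ gives
$$\mathbb E_{\mathcal A}N^2=z^2\,\mathrm{Tr}\Big[\omega^{\otimes2}\bigotimes_{v\in\mathcal A}F_v\Big],\qquad F_v=\mathbb E\,Y_v\otimes Y_v .$$
Divide $\mathcal A$ into groups, and contract any chosen wires within each group. If $b$ is the product of the operator norms of the contracted groups, then
$$\mathbb E_Q[|N|\mid\lambda]\le\sqrt b.\tag{S1}$$
Only the first moment of $z$ is needed, so the rest of the circuit contributes no extensive factor.

Let $s_i=\pm1$ be the eigenvalue of the swap of the two copies of leg $i$. Let $\pi$ be the law of independent signs with mean $1/q$. Contracting an unmeasured wire sets its two signs equal and averages them under $\pi$. For one gate with input signs $s$ and output signs $s'$, the 2-design formula reads
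$$\mathbb E\,J\otimes J=1+u(s)u(s'),\qquad u(s)=\frac{q^2s_1s_2-1}{\sqrt{q^4-1}}.\tag{S2}$$
Under $\pi$, $u$ has mean zero and variance one. For any cell, $\mathbb E\,X_v\otimes X_v=\mathbb E\,J_v\otimes J_v-1$.

*Proof of Lemma 1(b).*—Take $\mathcal A=V$. A gate labeled $X$ has $F=u(s)u(s')$, of norm $(q^2+1)/(q^2-1)\le5/3$. If it has an unmeasured wall, one of its signs is averaged under $\pi$, and the norm falls to $1/(q-1)$. At least $k/4$ gates have such a wall. Equation (S1) proves the claim. ∎

*Cells for weak monitoring.*—Let $K$ be a multiple of 6. Divide the first layer into intervals of between $K$ and $2K$ gates. On the unrolled ring, every gate has a leftmost and a rightmost first-layer gate in its past. Two gates belong to the same cell if their leftmost ancestors lie in the same interval and their rightmost ancestors do too.

The cells are rectangles in light-cone coordinates, except for a bottom row of triangles. Each is a circuit on $n\le4K$ neighboring qudits. Adjacent cells share a face of at least $K$ wires. A cell that straddles layer $T$ is completed with unmeasured random gates, which does not change $Z$.

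Consider a cell with no measurements. Its second moment has a free-particle form. Related free-fermion and kinetic-Ising descriptions appear in Refs. [22,23], and we derive the version needed here. Define
$$\psi_j=s_1\cdots s_{j-1}\frac{qs_j-1}{\sqrt{q^2-1}},\qquad\Psi_H=\prod_{j\in H}\psi_j .$$
Then $|\psi_j|\le\sqrt3$, and the $\Psi_H$ form an orthonormal basis of $L^2(\pi)$. To check orthogonality, average over the sign with the largest index at which two sets differ.

By Eq. (S2), a gate on qudits $j,j+1$ acts as the orthogonal projection onto functions that depend on $s_j,s_{j+1}$ only through their product. This projection commutes with multiplication by $\psi_i$ for $i\ne j,j+1$. Moreover,
$$s_1\cdots s_{j-1}\,u(s_j,s_{j+1})=h_1\psi_j+h_2\psi_{j+1},\qquad h=\frac{(1,q)}{\sqrt{1+q^2}}.$$
The gate therefore fixes $1$, acts as the matrix $hh^{T}$ on $(\psi_j,\psi_{j+1})$, and annihilates $\psi_j\psi_{j+1}$. Composing gates yields
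$$\mathbb E\,J_v\otimes J_v=\sum_{\mathcal P}\prod_{\wp\in\mathcal P}w(\wp)\,\psi_{\mathrm{in}(\wp)}(s)\,\psi_{\mathrm{out}(\wp)}(s').\tag{S3}$$
The sum runs over families of directed paths through the cell that share no gate. The empty family contributes 1. Each wire between two gates of a path contributes $h_1h_2\le2/5$, so a path through $\ell$ gates has weight $0\le w\le(2/5)^{\ell-1}$.

A path with $\ell<K$ starts and ends within $2\ell$ qudits of the same end of the cell. In a rectangle, this holds because crossing between opposite faces takes at least $K$ gates, while a path from the $i$th input to the $j$th output around a side corner takes $i+j-1$. In a triangle, the path exits on the $\ell$th qudit from one end and has moved at most $\ell$ sites.

Consequently, for every $\ell$, at most $4\ell$ inputs admit a path of length $\ell$. Each admits at most $2^\ell$. The total weight of these paths is at most $8\ell(4/5)^{\ell-1}$, and the sum over $\ell$ is 200. The absolute values of all terms in Eq. (S3) thus sum to at most $A_0=e^{600}$, for every $K$ and $q$.

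Call the legs within $K/3$ qudits of either end *corner legs*. Let $\chi$ be the product of all input and output signs of the cell. A path with $\ell\le K/6$ at the left end contributes a function of corner legs. One at the right end contributes $\chi$ times such a function. Sorting families by the parity of the number of these right-end paths gives
$$F_v=F^0+\chi F^1+F^\infty,\tag{S4}$$
where $F^\infty$ collects the families containing a path with $\ell>K/6$. All three terms have norm at most $A_0$. The functions $F^0$ and $F^1$ depend only on corner legs, and
$$\|F^\infty\|\le A_0\kappa_K,\qquad\kappa_K=24\sum_{\ell>K/6}\ell\,(4/5)^{\ell-1}\xrightarrow[K\to\infty]{}0 .$$
For a cell carrying $\mathbb 1$, we have $F_v=F^0=1$. For a cell labeled $X$, the empty family is omitted. Every remaining family contains a factor $\Psi_H(s')$ with $H\neq\emptyset$, so $F^0$ then averages to zero over the output corner legs.

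*Proof of Lemma 1(a).*—Take a wall between a cell $v$ labeled $X$ and a cell $v'$ labeled $\mathbb 1$. Its *group* consists of $v$, $v'$ and the two upper neighbors of $v$, so it has at most four cells. Suppose no wire leaving a gate of the group is measured. Contract the wires between $v$ and the other members, and expand each cell by Eq. (S4).

On any shared face, the corner legs of the two cells occupy opposite ends. This leaves at least $K/3$ middle wires that are corner legs of neither. There are three kinds of terms.

1. A term containing $F^\infty$ has norm at most $A_0^4\kappa_K$.
2. Suppose there is no $F^\infty$, and $v$ and another member have different types, $F^0$ and $\chi F^1$. The signs on their middle wires occur only in one factor $\chi$. Averaging these signs bounds the term by $A_0^4q^{-K/3}$.
3. Otherwise all members have the type of $v'$, namely $F^0$. The upper neighbors then do not depend on the output corner legs of $v$. Averaging those legs gives zero.

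The group therefore has norm at most
$$\eta_K=81A_0^4\max(\kappa_K,2^{-K/3}),$$
which tends to zero as $K\to\infty$.

Call a cell *dirty* if a wire leaving one of its gates is measured, ignoring the cut wire. These events are independent and have probability at most $8K^2p_0$. By Eq. (S2), every cell satisfies $\|F_v\|\le A_K:=3^{4K^2}+1$, whatever its measurements. Fix $K$ with $2\eta_K<1$. Then choose $p_0$ so small that the mean norm of a group is at most $2\eta_K$ and the mean norm of a single cell is at most $2A_0$.

A cell lies in the groups of at most 20 walls, so each group meets at most 80 groups. From $k$ walls we can greedily select $g\ge(k-20)/80$ disjoint groups that avoid $o$. Let $\mathcal A$ be their union with $V$. Equation (S1), Jensen's inequality and independence give
$$\mathbb E_Q|N|\le(2A_0)^{|V|/2}(2\eta_K)^{g/2}.$$
This proves the claim with $A=\sqrt{2A_0}$, once $K$ is large enough that $(2\eta_K)^{1/160}\le\eta$. ∎

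*Proof of Lemma 2.*—Add to $W_o$ the finite components of its complement, and let $\gamma\subset\partial W$ be the edge boundary of the resulting set. Both sides of this cut are connected. The half-cylinder is planar, so the dual of $\gamma$ is a simple cycle. It visits the face below the first row at most once, and hence $\gamma$ is connected.

An upward path from $o$ crosses $\gamma$. Thus $\gamma$ is of the second kind if $|\gamma|\ge cL$. Otherwise, for small $c$, it fits in a box of side $O(|\gamma|)$ that does not wrap around the ring. Extend the box to the first row if it comes within two rows of it. Cells outside the box connect to the far future without crossing $\gamma$, so $W_o$ lies inside the box. The box then contains both $o$ and a cell outside $B$. Its side is at least a constant times $r$, and $\gamma$ is of the first kind. ∎

*Proof of Lemma 3.*—The measured edges are dominated by subcritical bond percolation on the dual lattice. Tile that lattice by boxes with sides between $d$ and $2d$. Call a box bad if a path of measured edges starting in it travels a distance $d$. By exponential decay [18], the probability of this event tends to zero as $d\to\infty$. It depends only on a bounded number of neighboring boxes.

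Any $j$ boxes contain a fixed fraction with independent events, and there are at most exponentially many connected sets of $j$ boxes through a given box. For large fixed $d$, a union bound therefore shows that, except with probability $e^{-j}$, every such set has at least $j/2$ boxes that are not bad.

A connected set $\gamma$ of $n$ edges meets a connected set of at least $c_1n/d^2$ boxes, with $c_1$ universal. For large $n$, it contains a path travelling a distance $d$ from each of these boxes. Each box that is not bad thus has an unmeasured edge of $\gamma$ within distance $d$, and each edge is counted a bounded number of times. So, except with probability $Ce^{-c_2n}$, every connected set of $n$ edges through a given edge has at least $\alpha n$ unmeasured edges.

Summing over sizes and starting edges, as after Eq. (7), gives the lemma. The cut wire is treated here as an ordinary random wire. This is harmless because it touches $o$ and is never counted as a wall. ∎
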